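\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A Short Proof that the Memory Parameter Propagates\\ from Durations to Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deo, Hurvich, Soulier and Wang (2006) proved that stationary durations
with memory parameter $d\in[0,1/2)$ generate a counting process with
$\Var N(t)\sim Ct^{2d+1}$, assuming a mixing condition, a functional
limit theorem and a moment bound for partial sums. We give a short
elementary proof. The variance of a count and the variance of a sum of
durations are each written as a series of mean absolute deviations, and
the two series are compared term by term. The argument needs no mixing,
replaces the limit theorem by the growth rate of a variance, and works
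with a moment bound of any order greater than $2/(1-2d)$. The new
conditions can be checked in a few lines for the Long Memory Stochastic
Duration and Autoregressive Conditional Duration models.

\medskip\noindent\textit{KEYWORDS}: Long Memory, Palm Distribution,
Counting Process, Mean Absolute Deviation.
\end{abstract}

\section{Introduction}

Persistence in the volatility of asset returns is well documented, and
one possible source of it is persistence in trading activity. Models for
that activity usually describe the waiting times between trades.
Examples are the Autoregressive Conditional Duration (ACD) model of Engle
and Russell (1998) and the Long Memory Stochastic Duration (LMSD) model
of Deo, Hsieh and Hurvich (2005). Volatility, however, is measured in
clock time. One therefore needs to know what a model for waiting times
implies for the number of trades in a long interval.

Let $\cdots<t_0\le0<t_1<\cdots$ be the event times of a point process
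that is stationary under a measure $P$, with intensity
$\lambda\in(0,\infty)$. Write $N(t)$ for the \textit{count} of events in
$(0,t]$ and $\tau_k=t_k-t_{k-1}$ for the \textit{durations}. The
durations are stationary under the \textit{Palm distribution} $P^0$,
which places an event at the origin, and their mean under $P^0$ is
$\mu=1/\lambda$. Thus the hypotheses concern one measure and the
conclusion another.

Daley, Rolski and Vesilo (2000) bounded the Hurst index of the counts
from below in terms of the moment index of the durations. Kulik and
Szekli (2001) used stochastic orderings to obtain sufficient conditions
for long memory in counts. Deo, Hurvich, Soulier and Wang (2006),
henceforth DHSW, gave conditions under which counts and durations have
exactly the same memory parameter. Their paper was published in revised
form in 2009; our comparisons refer to the 2006 text. Their proof has
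three stages. A functional limit theorem is moved from $P^0$ to $P$ by a
theorem of Nieuwenhuis (1989), which is where mixing is used. It is then
inverted by a theorem of Iglehart and Whitt (1971). Finally, tail
estimates and another change of measure bound the fourth moment of the
standardized count, which gives uniform integrability.

In this paper we compare the two variances directly. Counts and sums of
durations have the same mean absolute deviations, up to the factor
$\lambda$ (Lemma~\ref{lem:palm}), and a variance is, to within $1/4$, a
series of such deviations (Lemma~\ref{lem:series}). What remains is an
application of the triangle inequality and Markov's inequality. The only
result about point processes that we use is Campbell's formula, which
essentially defines $P^0$. We obtain Theorem~\ref{theo:general}, and the
main theorem of DHSW follows as Corollary~\ref{cor:DHSW}.

The two lemmas are classical in substance. The first is an integrated
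form of the Palm--Khinchin equations; see Daley and Vere-Jones (2003,
Chapter 3) and, for a differentiated form, Mehta (2004, Equation
6.1.18). The second is a lattice version of the actuarial formula that
expresses a variance through stop-loss premiums. As in DHSW, tails are
controlled by applying Markov's inequality to partial sums. The
expectation that the two variances are close is also old. It appears for
short memory in Cox and Lewis (1966), and for random matrix spectra in
the ``$1/6$ formula'' of French, Mello and Pandey (1978), which Tian,
Riser and Kanzieper (2026) proved for the unitary class. Our contribution
is the termwise comparison, which we have not seen elsewhere.

Finally, we recover the results of DHSW for the LMSD and ACD(1,1) models
under weaker assumptions (Theorems~\ref{theo:LMSD} and~\ref{theo:ACD}).
These applications play no part in the proof of the main theorem.

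\section{Theorems on the variance of the counts}

A superscript $0$ on $E$ or $\Var$ indicates that it is computed under
$P^0$. Put $S_0=0$ and $S_n=\tau_1+\cdots+\tau_n$.

\begin{theo}\label{theo:general}
Let $\{\tau_k\}$ be stationary under $P^0$. Suppose that, for some
$d\in[0,1/2)$ and some $p>2/(1-2d)$,
\begin{equation}\label{eq:moment}
\sup_{n\ge1}E^0\Big|\frac{S_n-n\mu}{n^{1/2+d}}\Big|^p<\infty .
\end{equation}
Then, as $t\to\infty$,
\[
\Var N(t)=\lambda^2\Var^0S_{\lfloor\lambda t\rfloor}+o(t^{2d+1}).
\]
In particular, if $\Var^0S_n\sim vn^{2d+1}$ with $v>0$, then
$\Var N(t)\sim v\lambda^{2d+3}t^{2d+1}$.
\end{theo}

\begin{cor}[DHSW, Theorem 1]\label{cor:DHSW}
Let $d\in[0,1/2)$, and assume that

$i)$ $\{\tau_k\}$ is stationary under $P^0$;

$ii)$ $P^0$ is $\{\tau_k\}$-mixing;

$iii)$ under $P^0$, the processes
$Y_n(s)=n^{-1/2-d}(S_{\lfloor ns\rfloor}-\lfloor ns\rfloor\mu)$ converge
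weakly in $D[0,1]$ to $\sigma B_{1/2+d}$, where $\sigma>0$ and
$B_{1/2+d}$ is fractional Brownian motion (Brownian motion if $d=0$);

$iv)$ the bound \eqref{eq:moment} holds for every $p>0$ if $d>0$, and
for some $p>8$ if $d=0$.

\noindent Then $\Var N(t)\sim Ct^{2d+1}$ under $P$, with $C>0$.
\end{cor}

\noindent\textbf{Remark:} Condition $ii)$, which says that the future
tail $\sigma$-field of the durations is trivial, is listed only to
reproduce the original statement. We never use it, and we use $iii)$
only at $s=1$. DHSW remark that moments of order greater than $8/(1-2d)$
suffice for their result. Theorem~\ref{theo:general} divides this
threshold by four.

\medskip
Theorem~\ref{theo:general} rests on the following two identities and
bounds.

\begin{lem}\label{lem:palm}
For $t>0$ and every integer $k\ge0$, we have $EN(t)=\lambda t$ and
\[
E|N(t)-k|=\lambda E^0|S_k-t| .
\]
\end{lem}

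\begin{lem}\label{lem:series}
For a random variable $Y$ with mean zero and $j\in\mathbb Z$, put
$D_j(Y)=E|Y+j|-|j|$. Then
\begin{equation}\label{eq:tail}
0\le D_j(Y)\le2|j|^{1-p}E|Y|^p\qquad(j\ne0,\ p\ge1)
\end{equation}
and
\begin{equation}\label{eq:series}
EY^2\le\sum_{j\in\mathbb Z}D_j(Y)\le EY^2+\tfrac14 .
\end{equation}
\end{lem}

\subsection{LMSD Process}

In this model $\tau_k=e^{h_k}\epsilon_k$. Under $P^0$ the $\epsilon_k$
are positive and i.i.d., and $\{h_k\}$ is a centered stationary Gaussian
sequence independent of them, with autocovariances $r_k$ and $r_0>0$. If
$d\in(0,1/2)$ we assume that $r_k\sim ck^{2d-1}$ as $k\to\infty$, with
$c>0$. If $d=0$ we assume that $\sum_k|r_k|<\infty$. This covers the
moving averages considered by DHSW, who required all moments of
$\epsilon_k$ to be finite.

\begin{theo}\label{theo:LMSD}
In the LMSD model, if $E^0\epsilon_1^p<\infty$ for some $p>2/(1-2d)$,
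then $\Var N(t)\sim Ct^{2d+1}$ with $C>0$.
\end{theo}

\subsection{ACD(1,1) Process}

In this model
\[
\tau_k=\psi_k\epsilon_k,\qquad
\psi_k=\omega+\alpha\tau_{k-1}+\beta\psi_{k-1},
\]
where $\omega,\alpha>0$, $\beta\ge0$ and $\alpha+\beta<1$. Under $P^0$
the $\epsilon_k$ are positive, i.i.d.\ and nonconstant, with mean one.
We take the stationary solution, in which $\psi_k$ is a function of
$\{\epsilon_i:i<k\}$. DHSW assumed $8+\delta$ finite moments and a
condition on the density of $\epsilon_k$.

\begin{theo}\label{theo:ACD}
In the ACD(1,1) model, if $E^0\tau_1^p<\infty$ for some $p>2$, then
$\Var N(t)\sim Ct$ with $C>0$.
\end{theo}

\section{Appendix: Proofs}

The measures $P$ and $P^0$ are linked by Campbell's formula (Baccelli
and Br\'emaud 2003, Chapter 1): for every integer $k\ge0$ and every
measurable $f\ge0$,
\begin{equation}\label{eq:campbell}
E\sum_{i\in\mathbb Z}f(t_i,\,t_{i+k}-t_i)
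=\lambda\int_{\mathbb R}E^0f(x,S_k)\,dx .
\end{equation}
The quantity $D_j$ is computed under $P$ for counts and under $P^0$ for
sums of durations. We write $y^+=\max(y,0)$, and $K$ denotes a finite
constant, not depending on $n$ or $j$, that may change from line to line.

\medskip\noindent\textbf{Proof of Theorem~\ref{theo:general}:}

Measuring time in units of $\mu$, we may assume that $\mu=\lambda=1$.
Put $H=1/2+d$, so that $p(1-H)>1$ and $p>2$. Let $X_k=S_k-k$ for
$k\ge0$, and $X_k=0$ for $k<0$.

Fix an integer $n\ge1$. Lemma~\ref{lem:palm}, with $t=n$ and $k=n+j$,
gives
\[
D_j\big(n-N(n)\big)=D_j(X_{n+j}),\qquad j\ge-n .
\]
This also holds for $j<-n$, where both sides vanish. Applying
\eqref{eq:series} to $n-N(n)$ and to $X_n$, we obtain
\begin{equation}\label{eq:compare}
|\Var N(n)-\Var^0S_n|\le\tfrac14+\sum_{j\in\mathbb Z}\Delta_j,
\qquad \Delta_j=|D_j(X_{n+j})-D_j(X_n)| .
\end{equation}
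Let $m=n^{H+\delta}$, where $\delta>0$ is so small that
$(H+\delta)(1+H)<2H$. This is possible because $H<1$, and it implies
$m\le n$. We bound $\Delta_j$ in three ranges.

a) Suppose $|j|\le m$. Up to sign, $X_{n+j}-X_n$ is a sum of $|j|$
consecutive centered durations. By stationarity and \eqref{eq:moment},
\[
\Delta_j\le E^0|X_{n+j}-X_n|\le K|j|^H .
\]

b) Suppose $|j|>m$ and $j\le n$. Both $n$ and $n+j$ are at most $2n$, so
\eqref{eq:tail} and \eqref{eq:moment} give
\[
\Delta_j\le Kn^{pH}|j|^{1-p}.
\]

c) Suppose $j>n$. Then $X_n+j>0$, so $D_j(X_n)=0$. Since
$X_{n+j}+j=S_{n+j}-n$ has mean $j$, Markov's inequality and
\eqref{eq:moment} give
\[
\Delta_j=2E^0(n-S_{n+j})^+\le2n\,P^0(X_{n+j}<-j)\le Kn\,j^{-p(1-H)} .
\]

Summing over the three ranges,
\begin{align*}
\sum_j\Delta_j
&\le K\big(m^{1+H}+n^{pH}m^{2-p}+n^{2-p(1-H)}\big)\\
&=K\big(n^{(H+\delta)(1+H)}+n^{2H-(p-2)\delta}+n^{2H-(p-2)(1-H)}\big)
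=o(n^{2H}).
\end{align*}
By \eqref{eq:compare}, $\Var N(n)$ is finite for every $n$ and equals
$\Var^0S_n+o(n^{2H})$, which is $O(n^{2H})$.

For real $t$, take $n=\lfloor t\rfloor$. Then
$0\le N(t)-N(n)\le N(n+1)-N(n)$, and the last variable is distributed as
$N(1)$. The standard deviations of $N(t)$ and $N(n)$ therefore differ by
at most $(EN(1)^2)^{1/2}<\infty$, so that
$\Var N(t)=\Var N(n)+O(t^H)$. $\Box$

\medskip\noindent\textbf{Proof of Corollary~\ref{cor:DHSW}:}

By $iv)$, the bound \eqref{eq:moment} holds for some
$p>2/(1-2d)\ge2$. Hence the variables $Y_n(1)^2$ are uniformly integrable
under $P^0$, and $iii)$ gives
\[
n^{-2d-1}\Var^0S_n=E^0Y_n(1)^2\to\sigma^2\Var B_{1/2+d}(1)>0 .
\]
Now apply Theorem~\ref{theo:general}. $\Box$

\medskip\noindent\textbf{Proof of Theorem~\ref{theo:LMSD}:}

Write $\|\cdot\|_p$ for the $L^p$ norm. We use two standard inequalities,
valid for $p\ge2$. By the inequality of Burkholder (1973), a sum of $n$
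martingale differences that are bounded in $L^p$ has $L^p$ norm
$O(n^{1/2})$. By the Maurey--Pisier inequality (Pisier 1986), if $h$ and
$h'$ are independent copies of a centered Gaussian vector and $F$ is
smooth with $F(h)$ integrable, then
\[
\|F(h)-EF(h)\|_p\le\tfrac\pi2\,\|\nabla F(h)\cdot h'\|_p .
\]

After rescaling time we may assume that $E^0\epsilon_1=1$. Then
\[
S_n-n\mu=\sum_{k=1}^ne^{h_k}(\epsilon_k-1)+\sum_{k=1}^n(e^{h_k}-\mu).
\]
The first sum is a martingale, so its norm is $O(n^{1/2})$. For the
second, take $F(h)=\sum_{k=1}^ne^{h_k}$. Given $h$, the variable
$\nabla F(h)\cdot h'$ is centered normal with variance
$V=\sum_{j,k=1}^nr_{j-k}e^{h_j+h_k}$. The squared norm of the second sum
is thus at most
\[
K\|V\|_{p/2}\le K\sum_{j,k=1}^n|r_{j-k}|=O(n^{2d+1}).
\]
This proves \eqref{eq:moment}. The two sums are uncorrelated, so
\[
\Var^0S_n=n\,E^0(e^{2h_1})\Var^0\epsilon_1
+\mu^2\sum_{j,k=1}^n(e^{r_{j-k}}-1).
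\]
If $d>0$, then $e^{r_k}-1\sim ck^{2d-1}$, and the double sum is
asymptotic to $cn^{2d+1}/(d(2d+1))$. If $d=0$, the double sum divided by
$n$ tends to $\sum_{k\in\mathbb Z}(e^{r_k}-1)>\sum_{k\in\mathbb Z}r_k\ge0$.
In both cases $\Var^0S_n\sim vn^{2d+1}$ with $v>0$, and
Theorem~\ref{theo:general} applies. $\Box$

\medskip\noindent\textbf{Proof of Theorem~\ref{theo:ACD}:}

Since $\psi_k=E^0(\tau_k\mid\epsilon_i,\ i<k)$, the variables
$\eta_k=\tau_k-\psi_k$ are stationary martingale differences in $L^p$.
They have positive variance because $\epsilon_k$ is nonconstant. As in
DHSW, we use the representation
$\tau_k=\omega+(\alpha+\beta)\tau_{k-1}+\eta_k-\beta\eta_{k-1}$.
Centering it and summing over $k$ gives
\[
(1-\alpha-\beta)(S_n-n\mu)=(1-\beta)\sum_{k=1}^n\eta_k
+(\alpha+\beta)(\tau_0-\tau_n)+\beta(\eta_n-\eta_0).
\]
The last two terms are bounded in $L^p$. Burkholder's inequality
therefore gives \eqref{eq:moment} with $d=0$. By orthogonality of the
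$\eta_k$,
\[
n^{-1}\Var^0S_n\to(1-\beta)^2(1-\alpha-\beta)^{-2}E^0\eta_1^2>0 ,
\]
and Theorem~\ref{theo:general} applies. $\Box$

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:palm}:}

Exactly $(N(t)-k)^+$ indices $i$ satisfy $t_i>0$ and $t_{i+k}\le t$.
Taking $f(x,s)=\mathbf 1\{0<x\le t-s\}$ in \eqref{eq:campbell} therefore
gives
\[
E(N(t)-k)^+=\lambda E^0(t-S_k)^+ .
\]
The case $k=0$ is $EN(t)=\lambda t$, so we also have
$E(N(t)-k)=\lambda E^0(t-S_k)$. Now use $|y|=2y^+-y$. $\Box$

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:series}:}

Jensen's inequality gives $D_j(Y)\ge0$. For $j\ge1$ we have
$|y+j|+|y-j|=2\max(|y|,j)$, so
\[
D_j(Y)+D_{-j}(Y)=2E(|Y|-j)^+ .
\]
Since $(|y|-j)^+\le j^{1-p}|y|^p$, this proves \eqref{eq:tail}. Next, if
$\theta$ is the fractional part of $|y|$, summing an arithmetic
progression gives
\[
|y|+2\sum_{j\ge1}(|y|-j)^+=y^2+\theta(1-\theta).
\]
Put $y=Y$ and take expectations. The left side becomes $\sum_jD_j(Y)$,
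and $0\le\theta(1-\theta)\le1/4$. This proves \eqref{eq:series}. $\Box$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Baccelli, F. and Br\'emaud, P. (2003). \textit{Elements of Queueing
Theory}, 2nd ed. Springer.

Burkholder, D. L. (1973). Distribution function inequalities for
martingales. \textit{Ann. Probab.} 1, 19--42.

Cox, D. R. and Lewis, P. A. W. (1966). \textit{The Statistical Analysis
of Series of Events}. Methuen.

Daley, D. J., Rolski, T. and Vesilo, R. (2000). Long-range dependent
point processes and their Palm--Khinchin distributions. \textit{Adv.
Appl. Probab.} 32, 1051--1063.

Daley, D. J. and Vere-Jones, D. (2003). \textit{An Introduction to the
Theory of Point Processes}, Vol.~I, 2nd ed. Springer.

Deo, R., Hsieh, M. and Hurvich, C. M. (2005). Tracing the source of long
memory in volatility. Working paper, New York University.

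Deo, R., Hurvich, C. M., Soulier, P. and Wang, Y. (2006). Propagation of
memory parameter from durations to counts. arXiv:math/0601742. Revised
version (2009): Conditions for the propagation of memory parameter from
durations to counts and realized volatility. \textit{Econometric Theory}
25, 764--792.

Engle, R. F. and Russell, J. R. (1998). Autoregressive conditional
duration: a new model for irregularly spaced transaction data.
\textit{Econometrica} 66, 1127--1162.

French, J. B., Mello, P. A. and Pandey, A. (1978). Statistical
properties of many-particle spectra II. \textit{Ann. Phys.} 113,
277--293.

Iglehart, D. L. and Whitt, W. (1971). The equivalence of functional
central limit theorems for counting processes and associated partial
sums. \textit{Ann. Math. Statist.} 42, 1372--1378.

Kulik, R. and Szekli, R. (2001). Sufficient conditions for long-range
count dependence of stationary point processes on the real line.
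\textit{J. Appl. Probab.} 38, 570--581.

Mehta, M. L. (2004). \textit{Random Matrices}, 3rd ed. Elsevier.

Nieuwenhuis, G. (1989). Equivalence of functional limit theorems for
stationary point processes and their Palm distributions. \textit{Probab.
Theory Related Fields} 81, 593--608.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach
spaces. In \textit{Probability and Analysis}, Lecture Notes in Math.
1206, 167--241. Springer.

Tian, P., Riser, R. and Kanzieper, E. (2026). On the asymptotic duality
of spectral variances in random matrix theory and the ``$1/6$'' formula.
\textit{J. Math. Phys.} 67, 123501. arXiv:2604.17150.

\endgroup
\end{document}
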